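# A short proof of the Bertucci–Lasry–Lions theorem on the price of bubble assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved that the Neumann problem for $-\nu\Delta u+\frac12|\nabla u|^2=a(x)u$ has a unique positive solution when $\lambda_1(-\nu\Delta-a)<0$ and $\min a<0$. Their proof rests on an a priori bound, obtained by a blow-up argument and a Sobolev bootstrap, and on solving a sequence of quasilinear problems. We give a proof that needs neither. We write down a supersolution, solve only linear equations, and obtain uniqueness from one integration by parts.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded connected open set with outer normal $n$. Let $\nu>0$ and $a\in C^\infty(\overline\Omega)$. Write $\lambda_1(-\nu\Delta-a)$ for the first Neumann eigenvalue. In the model of [BLL1], the price of a bubble asset solves

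$$
-\nu\Delta u+\tfrac12|\nabla u|^2=a(x)u\quad\text{in }\Omega,\qquad \partial_nu=0\quad\text{on }\partial\Omega. \tag{1}
$$

The following statement contains the main theorem of that paper, [BLL1, Theorem 1], under the same hypotheses.

**Theorem.** *Assume that $\lambda_1(-\nu\Delta-a)<0$ and $\min_{\overline\Omega}a<0$. Then (1) has a solution in $C^\infty(\overline\Omega)$ that is positive on $\overline\Omega$. The only other nonnegative solution in $C^2(\overline\Omega)$ is $0$.*

### The known proof

The proof in [BLL1] has four parts.

1. A small multiple of the first eigenfunction is a subsolution (Lemma 3 there).
2. All nonnegative subsolutions obey a common $L^\infty$ bound (Lemma 2). This is the main difficulty. An $L^1$ bound is proved by contradiction, by rescaling an unbounded sequence and passing to the limit. It is upgraded to $H^1$, and then to $L^\infty$ by a dimension-dependent bootstrap through auxiliary equations.
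3. The solution is the limit of the solutions of the quasilinear problems
$$-\nu\Delta u_{j+1}+\tfrac12|\nabla u_{j+1}|^2+(K-a)u_{j+1}=Ku_j .$$
This uses solvability, comparison and uniform regularity for equations with quadratic growth in the gradient, all taken as standard.
4. Uniqueness follows from Laetsch's sliding method [L], a linearization and the strong maximum principle (Lemma 1).

I know of no other proof. The 2026 sequel [BLL2] allows source terms that take negative values. It uses the same iteration and sliding method, and quotes the bound in part 2. Jin, Yan and Zhao [JYZ] study the first-order analogue and refer to [BLL1] for the viscous equation. It is remarked in [BLL1, §3.9], without details, that explosive supersolutions as in [LL] could also give the bound in part 2.

### What is new

We keep part 1 and replace the other three.

* **A formula replaces the a priori bound.** Take a ball on which $a<0$, and let $\psi$ solve $-\Delta\psi=1$ outside it, with $\psi=0$ on the ball and $\partial_n\psi=0$ on $\partial\Omega$. Then $t(\psi^k+\varepsilon)$ is a bounded classical supersolution for suitable constants $k,\varepsilon,t$. This is the main new point.
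* **The iteration is linear.** With two barriers in hand, the Hopf–Cole substitution reduces existence to iterating the resolvent of the Laplacian. No result on nonlinear equations is quoted.
* **Uniqueness is one identity,** formula (6) below. It uses no maximum principle.

The Hopf–Cole substitution and monotone iteration between barriers [A, S] are classical. Using a large parameter to make a squared gradient dominate away from critical points is familiar from Carleman weights [FI]. The uniqueness identity combines a Picone-type computation, as in [BO], with a high power as test function, as in [BM].

## 2. Linear tools

Besides Hopf's boundary lemma [GT, Lemma 3.4], we use three textbook facts about linear equations; see [ADN], [GT] and [T, Chapter 5].

**(A)** The first Neumann eigenvalue of $-\Delta-a$ has an eigenfunction $\varphi\in C^\infty(\overline\Omega)$ that is positive on $\overline\Omega$.

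**(B)** For $K>0$, let $R=(K-\Delta)^{-1}$ with Neumann boundary condition. Then $R$ preserves order. It is bounded from $L^p(\Omega)$ to $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ for $d<p<\infty$. It maps $C^{m,\alpha}(\overline\Omega)$ into $C^{m+2,\alpha}(\overline\Omega)$ for $m\ge0$ and $0<\alpha<1$.

**(C)** If $B$ is an open ball with $\overline B\subset\Omega$, there is $\psi\in C^\infty(\overline\Omega\setminus B)$ with

$$
-\Delta\psi=1\ \text{ in }\Omega\setminus\overline B,\qquad \psi=0\ \text{ on }\partial B,\qquad \partial_n\psi=0\ \text{ on }\partial\Omega .
$$

In (C), existence is the Lax–Milgram lemma. Smoothness is the usual local regularity for the Dirichlet and Neumann problems, because $\partial B$ and $\partial\Omega$ are disjoint.

## 3. Proof of the theorem

Replacing $u$ by $u/(2\nu)$ and $a$ by $a/\nu$ turns the equation into

$$
F[u]:=Lu+|\nabla u|^2=0,\qquad\text{where } L:=-\Delta-a .
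$$

The hypotheses become $\lambda_1:=\lambda_1(L)<0$ and $\min a<0$. For a constant $t$ we have

$$
F[tg]=t\,\big(Lg+t|\nabla g|^2\big). \tag{2}
$$

### Step 1. Two barriers

By (2), a large multiple of $g$ will be a supersolution as soon as $Lg>0$ *at the critical points of $g$*. We construct such a $g$.

Choose an open ball $B$ with $\overline B\subset\Omega$ and $a<0$ on $\overline B$, and take $\psi$ from (C). The minimum of $\psi$ is not attained in $\Omega\setminus\overline B$, where $\Delta\psi<0$. By Hopf's lemma it is not attained on $\partial\Omega$ either. Hence $\psi>0$ on $\overline\Omega\setminus\overline B$.

Extend $\psi$ by $0$ in $B$. Fix an integer $k\ge3$ with $k>\max(a\psi)$, and for $\varepsilon>0$ put

$$
g=\psi^k+\varepsilon .
$$

Then $g>0$ and $\partial_ng=0$ on $\partial\Omega$. Also $g\in C^2(\overline\Omega)$, since $\psi^k$ and its derivatives of order at most two vanish on $\partial B$.

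At a critical point $x$ of $g$, either $x\in\overline B$ or $\nabla\psi(x)=0$. In both cases $-\Delta g=k\psi^{k-1}$ at $x$. Therefore

$$
Lg=\psi^{k-1}(k-a\psi)-\varepsilon a\qquad\text{wherever }\nabla g=0. \tag{3}
$$

The first term on the right is nonnegative, so the right side is positive where $a<0$. On the compact set $\{a\ge0\}$, which is disjoint from $\overline B$, the first term is bounded below by a positive constant. We can thus fix $\varepsilon$ so small that the right side of (3) is positive on all of $\overline\Omega$.

It follows that $\nabla g$ does not vanish on the compact set $\{Lg\le0\}$. Hence $Lg+t|\nabla g|^2>0$ on $\overline\Omega$ for $t$ large, and by (2)

$$
\overline u:=tg\quad\text{satisfies}\quad F[\overline u]>0 .
$$

For the lower barrier take $\underline u:=\delta\varphi$, with $\varphi$ from (A). For small $\delta>0$,

$$
0<\underline u\le\overline u\qquad\text{and}\qquad F[\underline u]=\delta\big(\lambda_1\varphi+\delta|\nabla\varphi|^2\big)<0 .
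$$

### Step 2. Existence

Put $w_0=e^{-\overline u}$ and $W=e^{-\underline u}$. Both satisfy the Neumann condition, and $0<w_0\le W<1$ on $\overline\Omega$. Choose $K>0$ so large that

$$
h(x,r):=Kr+a(x)\,r\log r
$$

is increasing in $r\in[\min w_0,1]$ for every $x$. For any $u\in C^2(\overline\Omega)$, the function $w=e^{-u}$ satisfies $\Delta w=w(-\Delta u+|\nabla u|^2)$. Equivalently,

$$
(K-\Delta)w=h(x,w)-wF[u]. \tag{4}
$$

By (B), the map $Tw:=R\big(h(\cdot,w)\big)$ preserves order among functions lying between $w_0$ and $W$. Applying $R$ to (4) with $u=\overline u$ and with $u=\underline u$ gives $w_0\le Tw_0$ and $TW\le W$. By induction, the iterates $w_{j+1}=Tw_j$ satisfy

$$
w_0\le w_1\le w_2\le\dots\le W .
$$

Let $w$ be their pointwise limit, and fix $p\in(d,\infty)$. By dominated convergence, $h(\cdot,w_j)\to h(\cdot,w)$ in $L^p$. So (B) gives $w=Tw\in C^1(\overline\Omega)$. Since $h$ is smooth for $r>0$, the last part of (B) then gives $w\in C^\infty(\overline\Omega)$.

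Thus $(K-\Delta)w=h(x,w)$ and $\partial_nw=0$. By (4), the smooth function $v:=-\log w$ solves $F[v]=0$ with $\partial_nv=0$. Moreover $v\ge\underline u>0$ on $\overline\Omega$.

### Step 3. Uniqueness

Let $v$ be the solution just found, and let $u\in C^2(\overline\Omega)$ be any nonnegative solution. Put

$$
s=\frac{u-v}{v},\qquad J=v\nabla u-u\nabla v=v^2\nabla s .
$$

The terms containing $a$ cancel in $\operatorname{div}J$:

$$
\operatorname{div}J=v\Delta u-u\Delta v=v|\nabla u|^2-u|\nabla v|^2 .
$$

Expanding the squares shows that

$$
(u-v)\big(v|\nabla u|^2-u|\nabla v|^2\big)=uv\,|\nabla u-\nabla v|^2-|v\nabla u-u\nabla v|^2 . \tag{5}
$$

Dividing (5) by $v$ gives $s\operatorname{div}J=u|\nabla u-\nabla v|^2-v^3|\nabla s|^2$. Fix an odd integer $N\ge3$ with $N>\max v$. Then

$$
\operatorname{div}(s^NJ)=s^{N-1}\Big[(N-v)\,v^2|\nabla s|^2+u\,|\nabla u-\nabla v|^2\Big]. \tag{6}
$$

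The left side has integral zero, because $J\cdot n=0$ on $\partial\Omega$. Both terms on the right are nonnegative, so both vanish. In particular $\nabla(s^N)=0$. Hence $s$ is constant, that is, $u=cv$ for a constant $c$.

By (2) and $Lv=-|\nabla v|^2$,

$$
0=F[cv]=c(c-1)|\nabla v|^2 .
$$

The function $v$ is not constant, since otherwise its equation would give $a\equiv0$. So $c=0$ or $c=1$. This proves the theorem. ∎

## 4. Two by-products

This section is not needed for the theorem. It shows that the same formulas recover two further results of [BLL1]. We keep the normalization of Section 3.

For arbitrary $u,v\in C^2(\overline\Omega)$ with $v>0$, the expression for $\operatorname{div}J$ gains the term $uF[v]-vF[u]$. The right side of (6) therefore gains the term

$$
s^N\big(uF[v]-vF[u]\big). \tag{7}
$$

**The a priori bound** [BLL1, Lemma 2]. *If $u\in C^2(\overline\Omega)$ satisfies $u\ge0$, $F[u]\le0$ and $\partial_nu=0$, then $u\le\overline u=t(\psi^k+\varepsilon)$.*

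Take $v=\overline u$ and integrate $\operatorname{div}(s_+^NJ)$, where $s_+=\max(s,0)$ and $N$ is chosen as in Step 3. The integral is zero. The integrand vanishes where $s\le0$. By (6), (7) and $F[\overline u]>0$, it is strictly positive where $s>0$. Hence $s\le0$ everywhere. ∎

**A source term** [BLL1, Theorem 2]. *Under the hypotheses of the theorem, let $f\in C^\infty(\overline\Omega)$ with $f\ge0$ and $f\not\equiv0$. Then the Neumann problem for $F[u]=f$ has exactly one positive smooth solution.*

By (2) and Step 1, $F[tg]\to+\infty$ uniformly as $t\to\infty$. After increasing $t$ we thus have $F[\underline u]\le f\le F[\overline u]$. Step 2 applies with $h(x,r)=Kr+a(x)r\log r-f(x)r$, and with $F[u]-f$ in place of $F[u]$ in (4). In Step 3 the extra term (7) equals $fvs^{N+1}\ge0$. So $s$ is constant and $fs^{N+1}\equiv0$, which forces $s=0$. ∎
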